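\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\ints}{{\mathcal O}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calZ}{{\mathcal Z}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
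\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{cor}{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\title[The Dynamical Shafarevich Conjecture]
{Everywhere Good Reduction and the Dynamical Shafarevich Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37P45 Secondary: 37P15, 11G35, 13P15}
\keywords{arithmetic dynamics, good reduction, resultant, integral points}

\begin{document}

\begin{abstract}
We prove that the degree $d$ endomorphisms of $\PP^N$ over $\QQ$ with good
reduction at every prime are Zariski dense among all degree $d$
endomorphisms whenever $d^N<\binom{N+d}{N}$. This range includes every
degree on $\PP^1$. For $N\geq 2$, we also show that a map of good reduction
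admits level structures of every size, with good reduction outside one
fixed set of primes. It follows that the dynamical Shafarevich conjecture
is false in dimensions two and three. We show that it holds if the marked
points are required to stay in linear general position.
\end{abstract}

\maketitle

The symbols below keep the same meaning in every section.
\begin{tabbing}
\hspace{1cm} \= \hspace{2cm} \= \kill
\> $N,d$: \> integers with $N\geq 1$ and $d\geq 2$ \\
\> $V$: \> the space of forms of degree $d$ in $x_0,\ldots,x_N$ \\
\> $M$: \> the dimension $\binom{N+d}{N}$ of $V$ \\
\> $\delta$: \> the integer $d^N$ \\
\> $\End_d^N$: \> the variety of morphisms $\PP^N\to\PP^N$ of degree $d$ \\
\> $K$: \> a number field \\
\> $S$: \> a finite set of places of $K$, containing the archimedean ones \\
\> $R_S$: \> the ring of $S$-integers of $K$
\end{tabbing}

A map $f\in\End_d^N(K)$ has \emph{good reduction outside $S$} if it extends
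to an endomorphism of $\PP^N$ over $R_S$. Faltings \cite{Fal} proved
Shafarevich's conjecture that only finitely many abelian varieties of a
given dimension over $K$ have good reduction outside $S$. Monic polynomials
show that the same statement fails for maps. On $\PP^1$, finiteness has been
recovered by imposing conditions on the critical points \cite{ST,Pet}, or by
marking other points.

Following Silverman \cite{Sil}, define a \emph{good level structure of size
$n$} for $f$ to be a set $Y\subseteq\PP^N(\Kbar)$ of $n$ points such that
$X:=Y\cup f(Y)$ is Galois invariant, and the points of $X$ stay distinct
modulo every prime of $\Kbar$ outside $S$. Let $\GR_d^N[n](K,S)$ be the set
of maps $f\in\End_d^N(K)$ that have good reduction outside $S$ and admit such
a structure. Silverman proved that $\GR_d^1[n](K,S)$ meets only finitely many
conjugacy classes if $n\geq 2d+1$. He also observed that finiteness fails for
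$N\geq 2$, because infinitely many maps can agree on a line containing $X$.
The expected statement in higher dimension is therefore non-density. We take
it in the following form; see Section~12 of \cite{Survey}.

\begin{conj}[Dynamical Shafarevich conjecture]
\label{conj:shaf}
There is a constant $C(N,d)$ such that for all $n\geq C(N,d)$ and all $K$
and $S$, the set $\GR_d^N[n](K,S)$ is not Zariski dense in $\End_d^N$.
\end{conj}

A prior question is whether the maps of good reduction are dense when no
points are marked. Petsche and Stout \cite{PS} proved that they are dense in
the moduli space of quadratic maps of $\PP^1$, and asked about higher
degrees. Silverman \cite{Sil} gave lower bounds for the dimension of their
closure, again on $\PP^1$. Our first result answers the question for all
degrees on $\PP^1$, and in three cases of higher dimension.

\begin{thmA}
Suppose that $d^N<\binom{N+d}{N}$; equivalently, that $N=1$ or
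$$(N,d)\in\{(2,2),\,(2,3),\,(3,2)\}.$$
Then the maps in $\End_d^N(\QQ)$ with good reduction at every prime are
Zariski dense in $\End_d^N$.
\end{thmA}

Our second result says that for $N\geq 2$, a level structure imposes no
condition on the map.

\begin{thmB}
Let $N\geq 2$. There is a constant $p_0=p_0(N,d)$ with the following
property. Suppose that $S$ contains all places of $K$ of residue
characteristic at most $p_0$, and that $f\in\End_d^N(K)$ has good reduction
outside $S$. Then $f$ has a good level structure $Y$ of every size
$n\geq 1$. If $n>\binom{N+2d}{N}$, then $Y$ can be chosen so that its
reduction at each prime outside $S$ lies on no hypersurface of degree $2d$.
\end{thmB}

Combining the two theorems gives counterexamples in which neither the field
nor the set of places depends on $n$.

\begin{cor}
Conjecture~\ref{conj:shaf} is false for $(N,d)=(2,2)$, $(2,3)$, and $(3,2)$.
In each case, there is a finite set $S$ such that $\GR_d^N[n](\QQ,S)$ is
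Zariski dense in $\End_d^N$ for every $n\geq 1$.
\end{cor}

Two maps of degree $d$ coincide if they agree on a set lying on no
hypersurface of degree $2d$. Thus, the conjecture cannot be saved by asking
that the marked points determine the map, even in every fiber. It can be
saved by a condition of codimension one.

\begin{thmC}
Let $N\geq 2$ and $n\geq N+3$. For any $K$ and $S$, consider the maps
$f\in\End_d^N(K)$ having a good level structure $Y$ of size $n$ such that any
$N+1$ points of $Y\cup f(Y)$ are linearly independent modulo every prime
outside $S$. These maps are not Zariski dense in $\End_d^N$.
\end{thmC}

To prove Theorem~A, we start with a polynomial map
$[x_0^d:f_1:\cdots:f_N]$ and replace $x_0^d$ by a form whose values at the
common zeros of $f_1,\ldots,f_N$ are algebraic units. Using units in a
family of tori to produce integral points is a known technique; see Beukers
\cite{Beu} and Hassett and Tschinkel \cite{HT}. For $(N,d)=(2,3)$ and
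$(3,2)$, there is one common zero too many for these values to be chosen
freely. We remove it by making two of the zeros collide at a rational
critical point. Theorem~C adapts the unit equation argument of
\cite{BM} and \cite{Sil}.

Section~\ref{sec:background} collects the facts about resultants and the
Diophantine theorems that we use, and Section~\ref{sec:lemmas} contains four
lemmas. Theorems~A, B, and~C are proved in Sections~\ref{sec:proofA},
\ref{sec:proofB}, and~\ref{sec:proofC}. In Section~\ref{sec:canon} we
discuss the remaining pairs $(N,d)$, for which we do not decide
Conjecture~\ref{conj:shaf}.

\section{Background}
\label{sec:background}

Unless another base is named, varieties and Zariski closures are taken over
$\Qbar$. We identify $\Aff^N$ with the chart $x_0=1$, and we write $o$ for
its origin. For $h\in V$ and $P\in\Aff^N$, the value $h(P)$ is computed in
this chart.

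The \emph{resultant} $\Res(F)$ of $F=(f_0,\ldots,f_N)\in V^{N+1}$ is an
absolutely irreducible homogeneous polynomial over $\ZZ$ in the coefficients
of $F$, normalized by $\Res(x_0^d,\ldots,x_N^d)=1$. Over any algebraically
closed field, it vanishes exactly when the $f_i$ have a common zero in
$\PP^N$. For square matrices $A$ and $B$ of size $N+1$,
\begin{equation}
\label{eq:invar}
\Res(A\circ F\circ B)=(\det A)^{\delta}(\det B)^{d\delta}\Res(F).
\end{equation}
For these facts and the next, see Chapter~3 of \cite{CLO} and Chapter~13 of
\cite{GKZ}.

We will write $F=(f_0,g)$, where $g=(f_1,\ldots,f_N)$. Let $\gbar$ be the
tuple of $N$ forms in $x_1,\ldots,x_N$ obtained from $g$ by setting $x_0=0$.
If $\Res(\gbar)\neq 0$, then the common zeros $P$ of $g$ all lie in
$\Aff^N$, and their multiplicities $\mu_P$ add up to $\delta$. In that case,
Poisson's formula states that
\begin{equation}
\label{eq:poisson}
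\Res(f_0,g)=\Res(\gbar)^d\prod_P f_0(P)^{\mu_P}.
\end{equation}
Here the resultant of a single form $cx_1^d$ in one variable is $c$.

\begin{defin}
For fixed $d$, let $H_N\subseteq V^{N+1}$ be the affine hypersurface
$\Res=1$. We regard $H_{N-1}$ as a space of tuples of forms in
$x_1,\ldots,x_N$; in particular, $H_0$ is the single point $x_1^d$.
\end{defin}

The hypersurface $H_N$ is irreducible, since the top degree part of
$\Res-1$ is irreducible. It maps onto $\End_d^N$, and each point of
$H_N(\ZZ)$ gives a map with good reduction at every prime. By
\eqref{eq:invar}, the group $G:=\SL_{N+1}\times\SL_{N+1}$ acts on $H_N$.

Besides Dirichlet's unit theorem and the Hermite--Minkowski theorem, we use
two Diophantine results. The first is Hilbert's irreducibility theorem
(Chapter~9 of \cite{Ser}): if $U\subseteq\Aff^r_{\QQ}$ is a dense open set
and $I\to U$ is an irreducible finite \'etale cover, then the points of
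$U\cap\ZZ^r$ whose fiber is irreducible over $\QQ$ are Zariski dense. The
second is the theorem of Siegel and Mahler (see \cite{EG}): there are only
finitely many $a\in R_S^{\times}$ with $1-a\in R_S^{\times}$.

Finally, observe that
$$\frac{M}{\delta}=\prod_{i=1}^N\Big(\frac{1}{i}+\frac{1}{d}\Big).$$
This ratio is decreasing in $d$ and nonincreasing in $N$, and it is less
than $1$ at $(N,d)=(2,4)$, $(3,3)$, and $(4,2)$. Hence $\delta>M$ for every
pair not listed in Theorem~A. For the listed pairs, set
$$e:=\delta-(M-N)\quad\text{and}\quad m:=\delta-2e.$$
The values are as follows.
$$
\begin{array}{c|cccc}
(N,d) & \delta & M & e & m\\ \hline
(1,d) & d & d+1 & 0 & d\\
(2,2) & 4 & 6 & 0 & 4\\
(2,3) & 9 & 10 & 1 & 7\\
(3,2) & 8 & 10 & 1 & 6
\end{array}
$$

\section{Some Lemmas}
\label{sec:lemmas}

Our first two lemmas are standard, and we include their short proofs. The
second is a qualitative form of Ekedahl's sieve \cite{Eke}.

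\begin{lemma}
\label{lem:units}
Let $L$ be a number field with infinite unit group, and suppose that the
absolute Galois group of $\QQ$ acts $2$-transitively on the embeddings
$L\to\Qbar$. Let $T$ be the torus over $\QQ$ of elements of $L$ of norm $1$.
Then for every integer $c\geq 1$, the units $u\in\ints_L$ of norm $1$ with
$u\equiv 1\pmod c$ are Zariski dense in $T$.
\end{lemma}

\begin{proof}
These units form a subgroup of finite index in $\ints_L^{\times}$. The
identity component of their closure is therefore a nontrivial subtorus of
$T$ defined over $\QQ$. The rational character group of $T$ is the
permutation representation on the embeddings, modulo the trivial
representation. By $2$-transitivity it is irreducible, so the subtorus
is $T$.
\end{proof}

\begin{lemma}
\label{lem:sieve}
Let $Z$ be a closed subscheme of $\Aff^r$ over $R_S$ whose generic fiber has
codimension at least $2$. Suppose that for each maximal ideal $\pp$ of
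$R_S$, some point of $(R_S/\pp)^r$ lies outside $Z$. Then there is a point
of $R_S^r$ whose reduction modulo every $\pp$ lies outside $Z$.
\end{lemma}

\begin{proof}
Choose $a\in R_S^r\smallsetminus Z(K)$, and let $\Sigma$ be the finite set
of primes at which $a$ reduces into $Z$. By the Chinese remainder theorem,
the points $b\in R_S^r$ that avoid $Z$ modulo each $\pp\in\Sigma$ are
Zariski dense. The lines joining $a$ to points of $Z(\Kbar)$ lie in a proper
subvariety, so we may choose such a $b$ outside that subvariety.

The preimage of $Z$ under the map $t\mapsto a+t(b-a)$ then has empty generic
fiber, and hence it lies over a finite set $\Sigma'$ of primes. Choose
$t\in R_S$ congruent to $1$ modulo the primes of $\Sigma$, and to $0$ modulo
those of $\Sigma'\smallsetminus\Sigma$. The point $a+t(b-a)$ has the required
property.
\end{proof}

From here to the end of Section~\ref{sec:proofA}, the pair $(N,d)$ is one of
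those in Theorem~A, so that $e\in\{0,1\}$.

\begin{defin}
\label{def:ordinary}
If $e=1$, we call $g=(f_1,\ldots,f_N)\in V^N$ \emph{pointed} if every $f_i$
vanishes at $o$, and $f_N$ vanishes there to order at least $2$. If $e=0$,
we call every $g$ pointed. Let $\calU$ be the variety of pointed $g$ with
$\Res(\gbar)\neq 0$, and let $\calB\subseteq\calU$ be the subvariety
$\Res(\gbar)=1$.

We call $g\in\calU$ \emph{ordinary} if it has exactly $\delta-e=M-N$ distinct
common zeros, and these points impose independent conditions on $V$. Let
$\calU^{\circ}$ and $\calB^{\circ}$ be the sets of ordinary elements of
$\calU$ and $\calB$.
\end{defin}

Since $d\geq 2$, being pointed places no condition on $\gbar$. Hence
\begin{equation}
\label{eq:product}
\calB\cong H_{N-1}\times\Aff^r
\end{equation}
over $\ZZ$, where the coordinates on $\Aff^r$ are the unconstrained
coefficients of the monomials divisible by $x_0$. In particular, $\calB$ is
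irreducible.

If $e=1$, then $o$ is a multiple zero of every $g\in\calU$. Thus, in all
cases, $g$ has at most $\delta-e$ distinct zeros. An ordinary $g$ has $m$
simple zeros, together with a zero of multiplicity $2$ at $o$ if $e=1$.

\begin{lemma}
\label{lem:open}
The set $\calU^{\circ}$ is open in $\calU$, and $\calB^{\circ}$ is nonempty.
The simple zeros form a finite \'etale cover $\calZ'\to\calU^{\circ}$ of
degree $m$.
\end{lemma}

\begin{proof}
The scheme of common zeros is a finite complete intersection over $\calU$.
Its coordinate rings $A_g$ therefore form a vector bundle of rank $\delta$.
Consider the pairing
$$V\times A_g\to\Qbar,\qquad
(h,a)\mapsto\Tr(ha)=\sum_P\mu_P\,h(P)\,a(P).$$
Its rank is the number of independent conditions that the distinct zeros of
$g$ impose on $V$. This rank is at most $\delta-e$, with equality exactly
when $g$ is ordinary. Hence $\calU^{\circ}$ is open. Over $\calU^{\circ}$,
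the locus of simple zeros is separated and \'etale, with $m$ points in each
geometric fiber, so it is finite.

It remains to exhibit an element of $\calB^{\circ}$. We write forms in the
chart $x_0=1$. In each example, $\Res(\gbar)=1$ by \eqref{eq:invar}.

If $e=0$, take $f_i=x_i^d-1$. There are $\delta$ distinct zeros. Any function
on them is a combination of $1,x_1,\ldots,x_1^{d-1}$ if $N=1$, and of
$1,x_1,x_2,x_1x_2$ if $(N,d)=(2,2)$.

If $(N,d)=(2,3)$, take
$$f_1=x_1^3-x_1,\qquad f_2=x_2^3-x_2^2+x_1^2.$$
There are three distinct zeros on each of the lines $x_1=1$ and $x_1=-1$, and
two on the line $x_1=0$. Treating the lines in that order, we can match any
values at these eight points by a polynomial
$$a(x_2)+(x_1-1)\,b(x_2)+(x_1^2-1)\,c(x_2)$$
with $\deg a\leq 2$, $\deg b\leq 2$, and $\deg c\leq 1$.

If $(N,d)=(3,2)$, take
$$f_1=x_1^2-x_1,\qquad f_2=x_2^2-x_2,\qquad f_3=x_3^2-x_1^2-x_2^2.$$
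Besides $o$, there are two zeros over each of the non-collinear points
$(1,0)$, $(0,1)$, and $(1,1)$ of the $(x_1,x_2)$-plane. Any values at these
six are matched by $a(x_1,x_2)+x_3\,b(x_1,x_2)$, with $a$ and $b$ of degree
at most $1$. The polynomial $(x_1-1)(x_2-1)$ vanishes at all six, but not
at $o$.
\end{proof}

\begin{lemma}
\label{lem:monodromy}
For all $\gbar$ outside a proper closed subset of $H_{N-1}$, the fiber
$U\subseteq\Aff^r$ of $\calB^{\circ}$ over $\gbar$ is nonempty, and the
finite \'etale cover
$$I:=\{(g,P,Q): g\in U,\ P\neq Q\text{ simple zeros of }g\}$$
of $U$ is irreducible over $\Qbar$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:product} and
Lemma~\ref{lem:open}. For the second, it suffices to prove irreducibility
over a dense open subset of $U$.

\textbf{Case 1}: $e=0$. The free coefficients of each $f_i$ include its
terms of degree at most $1$ in $x_1,\ldots,x_N$. Hence, for any distinct
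$P,Q\in\Aff^N$, the equations $g(P)=g(Q)=0$ are $2N$ independent affine
linear conditions on $g\in\Aff^r$. Thus, $I$ is open in a bundle of affine
spaces over the irreducible variety of such pairs $(P,Q)$.

\textbf{Case 2}: $(N,d)=(2,3)$. Here $f_2$ is the sum of a fixed nonzero
cubic form and an arbitrary quadratic form in $x_1,x_2$. Shrink $U$ so that
these two forms are coprime. Then a line through $o$ contains at most one
further zero of $f_2$, so $P$ and $Q$ are linearly independent vectors. At
two linearly independent vectors, linear forms take arbitrary values, as do
quadratic forms. Using the linear part of $f_1$ and the quadratic part of
$f_2$, we see that $I$ is open in a bundle of affine spaces over the variety
of linearly independent pairs.

\textbf{Case 3}: $(N,d)=(3,2)$. Here $f_3$ is a quadratic form in
$x_1,x_2,x_3$ determined by $\gbar$. For general $\gbar$, it defines an
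irreducible cone $\Gamma\subseteq\Aff^3$. If $o$, $P$, and $Q$ were collinear,
then all three quadrics $f_i$ would vanish on the line through them, which
is impossible. Using the linear parts of $f_1$ and $f_2$, we see that $I$ is
open in a bundle of affine spaces over the variety of linearly independent
pairs in $\Gamma\times\Gamma$. That variety is irreducible.
\end{proof}

\section{Proof of Theorem A}
\label{sec:proofA}

We will prove by induction on $N$ that $H_N(\ZZ)$ is dense in $H_N$. Define
$$\calT:=\{(f_0,g)\in H_N : g\in\calB^{\circ},
\text{ and } f_0(o)=1\text{ if }e=1\}.$$
The argument has two parts: integral points are dense in $\calT$, and the
translates of $\calT$ under $G$ are dense in $H_N$.

\begin{thm}
\label{thm:fibers}
If $H_{N-1}(\ZZ)$ is Zariski dense in $H_{N-1}$, then $\calT\cap H_N(\ZZ)$ is
Zariski dense in $\calT$.
\end{thm}

\begin{proof}
By Poisson's formula \eqref{eq:poisson}, the fiber $\calT_g$ over
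$g\in\calB^{\circ}$ consists of the forms $f_0\in V$ such that
\begin{equation}
\label{eq:fiber}
\prod_{P\in\calZ'_g}f_0(P)=1,
\quad\text{and}\quad f_0(o)=1\text{ if }e=1.
\end{equation}
Evaluation at the distinct zeros is a surjective map of vector bundles over
$\calB^{\circ}$. Its kernel has rank $M-(\delta-e)=N$, and so it is spanned
by $f_1,\ldots,f_N$. Hence $\calT$ is a bundle of $N$-dimensional affine
spaces over the torus of elements of norm $1$ of the \'etale cover $\calZ'$.
In particular, the map $\calT\to\calB^{\circ}$ is smooth, and therefore open.
It now suffices to find a dense set of $g\in\calB^{\circ}$ for which integral
points are dense in $\calT_g$.

By hypothesis, the points $\gbar\in H_{N-1}(\ZZ)$ to which
Lemma~\ref{lem:monodromy} applies are dense in $H_{N-1}$. For each of them,
apply Hilbert's irreducibility theorem to the cover $I\to U$. We obtain a
dense set of integral points $g\in\calB^{\circ}$ whose $m$ simple zeros are
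permuted $2$-transitively by the Galois group. For such $g$, we have
$\calZ'_g=\Spec L$ for a number field $L$ of degree $m$.

If $m\geq 3$, then $\ints_L^{\times}$ is infinite. If $m=2$, then
$(N,d)=(1,2)$ and $g=x_1^2+ax_1+b$. In that case, we use the dense set of
$(a,b)\in\ZZ^2$ for which $a^2-4b$ is positive and not a square. Either way,
$L$ satisfies the hypotheses of Lemma~\ref{lem:units}.

Fix such a $g$. Because $g$ is ordinary, evaluation maps the forms in $V$
with integer coefficients onto a lattice $\Lambda$ of full rank in
$\QQ^e\times L$. This lattice contains the identity element, which is the
image of $x_0^d$. It also contains $c(\ZZ^e\times\ints_L)$ for some integer
$c\geq 1$. Therefore, for each unit $u\equiv 1\pmod c$ of norm $1$, there is
an integral form $f_0$ that restricts to $u$ on $\calZ'_g$, with $f_0(o)=1$
if $e=1$. By \eqref{eq:fiber}, all of the forms
$$f_0+a_1f_1+\cdots+a_Nf_N,\qquad a_1,\ldots,a_N\in\ZZ,$$
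are integral points of $\calT_g$. By Lemma~\ref{lem:units}, as $u$ varies
they are dense in $\calT_g$.
\end{proof}

\begin{thm}
\label{thm:sweep}
The set $G\cdot\calT$ is Zariski dense in $H_N$.
\end{thm}

\begin{proof}
Let $\calC\subseteq V^{N+1}$ be the linear space of tuples $(f_0,g)$ with $g$
pointed. We claim that
\begin{equation}
\label{eq:sweep}
H_N=G\cdot(\calC\cap H_N).
\end{equation}
This is trivial if $e=0$, so suppose $e=1$ and let $F\in H_N$. The Jacobian
determinant of $F$ is a form of positive degree, so it vanishes at some point
of $\PP^N$. After a change of coordinates, that point is $o$. Some nontrivial
linear combination of $f_0,\ldots,f_N$ then has zero gradient at $o$, and by
Euler's formula it also vanishes there. Take this combination as the new
$f_N$, extend it to a basis $f_1,\ldots,f_N$ of the combinations vanishing at
$o$, and choose $f_0$ so that the change of basis has determinant $1$. This
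proves \eqref{eq:sweep}.

Let $\calC^{\circ}\subseteq\calC$ be the set where $g\in\calU^{\circ}$. By
Lemma~\ref{lem:open}, its complement is a proper closed cone in $\calC$. Each
component of $\calC\cap H_N$ has codimension one in $\calC$ and is not a cone,
so it is not contained in that complement. Thus, $\calC^{\circ}\cap H_N$ is
dense in $\calC\cap H_N$, and it suffices to move each
$F=(f_0,g)\in\calC^{\circ}\cap H_N$ into $\calT$.

If $e=1$, then $f_0(o)\neq 0$, since $\Res(F)\neq 0$. Dividing $f_0$ by
$f_0(o)$ and multiplying $f_1$ by the same number, we may assume that
$f_0(o)=1$.

Now write $x=(x_1,\ldots,x_N)$, let $\ell(x)$ be a linear form, and replace
$F$ by $F(x_0+\ell(x),x)$. This substitution has determinant $1$. It
preserves $\calC$ and the value $f_0(o)$, and it replaces $\Res(\gbar)$ by
$$\rho(\ell):=\Res\big(g(\ell(x),x)\big).$$
We have $\rho(0)\neq 0$. On the other hand, $g$ has a zero $P\neq o$ in
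$\Aff^N$, and $\rho(\ell)=0$ whenever $\ell(P)=1$. Hence $\rho$ is a
nonconstant polynomial, and we may choose $\ell$ with $\rho(\ell)=1$. The
zeros of $g$ have only been moved by a projective transformation, so the new
$g$ is still ordinary. The new $F$ therefore lies in $\calT$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The variety $H_0$ is a single integral point. If $(N,d)$ is in the list of
Theorem~A and $N\geq 2$, then so is $(N-1,d)$. By induction, we may therefore
assume that $H_{N-1}(\ZZ)$ is dense in $H_{N-1}$.

Let $W$ be the Zariski closure of $H_N(\ZZ)$. It is stable under $G(\ZZ)$,
which is Zariski dense in $G$, and so it is stable under $G$. By
Theorem~\ref{thm:fibers}, it contains $\calT$. By Theorem~\ref{thm:sweep},
then, $W=H_N$. Since $H_N$ maps onto $\End_d^N$, the image of $H_N(\ZZ)$ is a
dense set of maps with good reduction at every prime.
\end{proof}

\section{Proof of Theorem B}
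\label{sec:proofB}

For $N\geq 2$, two points of $\PP^N$ collide only in codimension at least
$2$, so Lemma~\ref{lem:sieve} reduces Theorem~B to a question over finite
fields. We cannot use $K$-rational points alone, since a fixed residue field
has room for only boundedly many of them. Instead, we define most of the
marked points over cyclotomic fields of $2$-power conductor.

\begin{proof}[Proof of Theorem~B]
We take $p_0\geq d$, so that $2$ is a unit in $R_S$. Set
$b:=\binom{N+2d}{N}$ and $s:=\min\{n,b+1\}$, and write
$n-s=\sum_{j\in J}2^j$ in binary. Define
$$B:=R_S^{\,s}\times R_S[t]\Big/\Big(\prod_{j\in J}\big(t^{2^j}+1\big)\Big)
\quad\text{and}\quad E:=\Spec B.$$
The product above divides $t^{2^i}-1$ for large $i$. Hence $B$ is an \'etale
$R_S$-algebra, free of rank $n$.

Identify $B^{N+1}$ with the set of $R_S$-points of $\Aff^{(N+1)n}$. A point
of this affine space over an algebraically closed field $\Omega$ is a family
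of vectors $a_{\eps}\in\Omega^{N+1}$, indexed by the $n$ points
$\eps\in E(\Omega)$. Call such a point \emph{admissible} if
\begin{enumerate}
\item[(a)] each $a_{\eps}$ is nonzero, and so defines a point
$P_{\eps}\in\PP^N(\Omega)$;
\item[(b)] the $2n$ points $P_{\eps}$ and $f(P_{\eps})$ are distinct; and
\item[(c)] if $n>b$, the $s=b+1$ points coming from the factor $R_S^{\,s}$ lie
on no hypersurface of degree $2d$.
\end{enumerate}
These conditions make sense in every fiber because $f$ has good reduction
outside $S$. They are open, as one sees after a finite \'etale base change
that splits $B$. Let $Z$ be the closed set of inadmissible points. We check
the two hypotheses of Lemma~\ref{lem:sieve}.

\textbf{Step 1}: the generic fiber. Condition~(a) fails in codimension
$N+1$. The map $f$ is finite. Its fixed locus is also finite, since the ample
bundle $\ints(d-1)$ is trivial there. Hence~(b) fails in codimension at least
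$N\geq 2$. The $s$-tuples of points lying on a hypersurface of degree $2d$
form a set of dimension at most $(b-1)+s(N-1)$ in $(\PP^N)^s$. Hence~(c)
fails in codimension at least $s-b+1=2$.

\textbf{Step 2}: the closed fibers. Let $k$ be a residue field of $R_S$, with
$q>p_0$ elements and Frobenius $\sigma$. Write the reduction of $f$ as
$[f_0:\cdots:f_N]$. A $k$-point of our affine space consists of one vector
$a\in\FF_Q^{N+1}$ for each closed point of $E_k$, where $\nu$ is the degree of
that closed point and $Q=q^{\nu}$. We choose these vectors one at a time,
starting with the $s$ rational points coming from $R_S^{\,s}$.

At a closed point of degree $\nu$, let $T$ consist of the points already
chosen for closed points of that degree, their images under $f$, and all of
their conjugates. Since $\#E_k(\FF_Q)\leq s+Q$, we have $\#T\leq 2(s+Q)$. We
require that $a\neq 0$, and that the point $P$ it defines satisfy
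\begin{enumerate}
\item[(i)] $f(P)$, and hence $P$, has degree exactly $\nu$ over $k$;
\item[(ii)] $P\notin T$ and $f(P)\notin T$;
\item[(iii)] $f(P)\neq\sigma^j(P)$ for $0\leq j<\nu$; and
\item[(iv)] if $n>b$ and $P$ is one of the first $b$ points, then $h(a)\neq 0$,
where $h$ is a chosen nonzero form of degree $2d$ over $k$ that vanishes at
the earlier points.
\end{enumerate}
Conditions~(i)--(iii) give~(b). Condition~(iv) lowers the dimension of the
space of forms vanishing at the chosen points by one at each of $b$ steps,
so it gives~(c).

We bound the proportion of vectors in $\FF_Q^{N+1}$ that fail each
condition. A single point of $\PP^N(\FF_Q)$ accounts for a proportion less
than $Q^{-N}$, and it has at most $\delta$ preimages under $f$. The number of
points of $\PP^N(\FF_Q)$ of degree less than $\nu$ is at most
$\sum_{1\leq j\leq\nu/2}2q^{jN}\leq 4Q^{N/2}$. Since $N\geq 2$, the
proportions failing~(i) and~(ii) are at most
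$$\frac{4\delta Q^{N/2}}{Q^N}\leq\frac{4\delta}{q}
\qquad\text{and}\qquad
\frac{2(\delta+1)(s+Q)}{Q^N}\leq\frac{2(\delta+1)(b+2)}{q}.$$

If $f(P)=\sigma^j(P)$, then $a$ is a zero of the form
$x_0^{q^j}f_1-x_1^{q^j}f_0$. The forms $f_0$ and $f_1$ are coprime, because
$f_0,\ldots,f_N$ have no common zero, and $d\neq q^j$, because $1<d<q$. Hence
this form is nonzero. A nonzero polynomial of degree $D$ vanishes on a
proportion at most $D/Q$ of $\FF_Q^{N+1}$. The proportions failing~(iii)
and~(iv) are therefore at most
$$\sum_{j=0}^{\nu-1}\frac{d+q^j}{Q}\leq\frac{d+2}{q}
\qquad\text{and}\qquad\frac{2d}{q}.$$
Including the zero vector, the total is at most $p_0/q<1$ if we set
$$p_0:=4\delta+2(\delta+1)(b+2)+3d+3.$$
Thus, every choice can be made, and there is an admissible $k$-point.

\textbf{Step 3}: conclusion. By Lemma~\ref{lem:sieve}, some point of
$B^{N+1}$ is admissible modulo every prime of $R_S$, and hence also over
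$\Kbar$. It defines a morphism $E\to\PP^N$ over $R_S$. Let $Y$ be the image
of $E(\Kbar)$. Then $Y$ and $f(Y)$ are Galois invariant, and $\#Y=n$. Since
$E$ is finite \'etale, reduction at a prime outside $S$ carries $E(\Kbar)$
bijectively onto the geometric points of the corresponding fiber. By~(b),
then, $Y$ is a good level structure, and~(c) gives the last assertion of the
theorem.
\end{proof}

\begin{remark}
For every $N\geq 2$ and $d\geq 2$, Theorem~B shows that Silverman's
finiteness theorem fails even for level structures that determine the map.
For $a\in\ZZ$, the polynomial map
$$(x_1,\ldots,x_N)\mapsto(x_1^d+a-a^d,\,x_2^d,\ldots,x_N^d)$$
has good reduction everywhere, so Theorem~B applies to it. At the fixed point
$(a,0,\ldots,0)$, its derivative has the eigenvalue $da^{d-1}$. These maps
therefore lie in infinitely many conjugacy classes.
\end{remark}

\section{Proof of Theorem C}
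\label{sec:proofC}

\begin{proof}[Proof of Theorem~C]
Let $f$ and $Y$ be as in the statement, and set $X:=Y\cup f(Y)$. Inertia at a
prime outside $S$ permutes $X$ and preserves reductions, so it fixes $X$
pointwise. Hence the points of $X$ are defined over an extension of $K$ of
degree at most $(2n)!$ that is unramified outside $S$. By the
Hermite--Minkowski theorem, all such extensions lie in one number field $L$.
Let $S'$ be the set of places of $L$ above $S$.

Choose distinct points $P_1,\ldots,P_{N+3}\in Y$. Let
$\gamma\in\PGL_{N+1}(L)$ carry the first $N+2$ of them to the standard frame,
consisting of the coordinate points and $[1:\cdots:1]$. Both frames are in
general position modulo each prime outside $S'$, so $\gamma$ has good
reduction there. Thus, $\gamma(X)$ is also in general position modulo those
primes.

A point of $\gamma(X)$ outside the frame therefore avoids the coordinate
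hyperplanes and the hyperplanes $x_i=x_0$ modulo every prime outside $S'$. It
has the form $[1:a_1:\cdots:a_N]$, where each $a_i$ and each $1-a_i$ is an
$S'$-unit. By the theorem of Siegel and Mahler, $\gamma(X)$ lies in a finite
set that depends only on $L$, $S'$, and $N$.

Consequently, $\gamma\circ f\circ\gamma^{-1}$ belongs to one of finitely many
sets of the form
\begin{equation}
\label{eq:interp}
\{h\in\End_d^N : h(Q_j)=Q_j'\text{ for }1\leq j\leq N+3\},
\end{equation}
where the points $Q_j$ are in linear general position. Because $N+2\leq 2N$,
any $N+2$ of the $Q_j$ lie on a union of two hyperplanes that misses the
remaining one. Hence the $Q_j$ impose independent conditions on $V$, and the
set \eqref{eq:interp} is empty or has codimension $N(N+3)$. Since
$\dim\PGL_{N+1}=N(N+2)$, the conjugates of these finitely many sets are not
Zariski dense.
\end{proof}

\section{Theorem A and the Canonical Class}
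\label{sec:canon}

Enlarging $S$ only enlarges the set of maps with good reduction outside $S$.
By Theorem~B, then, Conjecture~\ref{conj:shaf} holds for a pair $(N,d)$ with
$N\geq 2$ if and only if the maps with good reduction outside $S$ fail to be
dense for every $K$ and $S$. We expect that Theorem~A accounts for all the
pairs in which they can be dense.

\begin{conj}
\label{conj:rest}
If $d^N>\binom{N+d}{N}$, then for all $K$ and $S$, the maps in $\End_d^N(K)$
with good reduction outside $S$ are not Zariski dense in $\End_d^N$.
\end{conj}

Our reason is heuristic. Sending $F$ to the span of $f_0,\ldots,f_N$ maps
$\End_d^N$ onto the complement of a hypersurface $D$ in the Grassmannian of
$(N+1)$-dimensional subspaces of $V$. Maps of good reduction give
$S$-integral points of that complement. By \eqref{eq:invar}, $D$ has degree
$\delta$ in the Pl\"ucker coordinates, while the canonical bundle of the
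Grassmannian is $\ints(-M)$. The logarithmic canonical bundle is therefore
$\ints(\delta-M)$. It is anti-ample exactly in the cases of Theorem~A, and it
is ample in all the others.

This computation does not yield Conjecture~\ref{conj:rest}, even if one grants
Vojta's inequality \cite{Voj}, because $D$ does not have normal crossings.
To deduce it in that way, it would suffice to show that the quotient of the
complement of $D$ by $\PGL_{N+1}$ is of logarithmic general type. We have not
proved this.

\end{document}
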